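\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\subset\subset}
\newcommand{\Proof}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\def\QED{\begin{flushright}QED\end{flushright}}

\begin{document}
\title{Generic convergence to local minimizers\\ for flows in shape optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} We study the viscosity gradient flows of capacity plus volume and of capacity plus perimeter, for a source of arbitrary shape. Starting from a given smooth set, and for every Lagrange multiplier outside a discrete set, the flow converges exponentially fast to a smooth strict local minimizer, whatever singularities and topological changes occur on the way. For every multiplier outside a countable set, the same holds for all but finitely many levels of any initial level-set function. These results are proved up to dimension 6 for the volume and 7 for the perimeter. Generic convergence to a generalized equilibrium is proved in all dimensions and for fully nonlinear curvature terms.
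\vspace{3mm}

\noindent{\bf R\'esum\'e.} Pour une source de forme quelconque, nous montrons que les flots de gradient associ\'es aux probl\`emes de Bernoulli convergent g\'en\'eriquement, \`a vitesse exponentielle, vers un minimum local strict et r\'egulier.}

\section{Introduction}

The level-set method computes optimal shapes by letting a set evolve along a descent direction until it comes to rest; see for instance \cite{ajt}. This paper is concerned with the evolutions introduced by Cardaliaguet and Ley \cite{cl} as a model for this procedure. A set $\Omega(t)\subset\R^N$, $N\ge2$, moves with the outward normal velocity
\begin{equation}\label{flow}
V=h_\lambda(x,\Omega(t)),\qquad h_\lambda(x,\Omega)=F(\nu_x^\Omega,A_x^\Omega)+\lambda|Du_\Omega(x)|^2 .
\end{equation}
Here $\lambda>0$, $\nu$ is the outward normal, $A$ is the curvature matrix, which is nonpositive for convex sets, and
$$
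\Delta u_\Omega=0\ \text{ in }\Omega\setminus S,\qquad u_\Omega=g\ \text{ on }\partial S,\qquad u_\Omega=0\ \text{ on }\partial\Omega,
$$
for a fixed source $S\cc\Omega$ and a fixed $g>0$. The choices $F=-1$ and $F={\rm Tr}\,A$ give the gradient flows of
$$
J_\lambda={\rm vol}+\lambda\,{\rm cap}\quad\text{and}\quad J_\lambda={\rm per}+\lambda\,{\rm cap},
\qquad\text{where}\quad {\rm cap}(\Omega)=\int_{\Omega\setminus S}|Du_\Omega|^2 .
$$
The critical points of the first functional solve the exterior Bernoulli problem \cite{fr}.

To justify the method one has to define the flow after singularities, to show that it has a limit as $t\to+\infty$, and to show that this limit minimizes $J_\lambda$, at least locally. The first step is carried out in \cite{cl}, and the decay of the energy along the Bernoulli flow is proved in \cite{cl2}. Convergence is obtained in \cite{cl} when $S$ is strictly starshaped and $g\equiv1$, with a further curvature condition on $S$ for the second flow. Under these conditions there is only one equilibrium, and the proof depends on this fact. Convergence theorems for related flows \cite{fk,kk} also rest on geometric conditions which exclude topological changes. More recent works deal with well-posedness for velocities of both signs \cite{tz}, with limits of time-monotone solutions of the parabolic Bernoulli problem \cite{afs}, and with the stationarity of limit points of a descent by Lipschitz deformations \cite{dhh}. For a general source there are several equilibria, with different topologies, some of them unstable or singular. To our knowledge, convergence of the flow (\ref{flow}) has remained open in this situation.

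We carry out the two remaining steps, for generic data, with no geometric assumption on $S$ or $g$. Let $N\le6$ for the first flow and $N\le7$ for the second. Our main results are the following.
\begin{itemize}
\item Fix a smooth initial set whose components meet $S$. For every $\lambda$ outside a discrete set, all viscosity solutions converge exponentially fast to the same smooth strict local minimizer of $J_\lambda$ (Theorem \ref{main1}).
\item Fix $\lambda$ outside a countable set which depends only on the source. There is a finite number $m$ of smooth stable equilibria. For any continuous initial level-set function, every level enclosing $S$, with at most $m-1$ exceptions, converges exponentially fast to one of them (Theorem \ref{main2}).
\end{itemize}
These exceptions cannot be removed (Remark \ref{sharp}). In any dimension, and for a general $F$, we prove convergence to a generalized equilibrium for all but countably many $\lambda$ (Theorem \ref{general}).

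The model for such statements is the generic convergence theory of Hirsch \cite{hirsch} and Pol\'a\v cik \cite{polacik} for strongly monotone semiflows. That theory does not apply here: the flow is not known to be single valued or continuous, and it cannot be linearized along a singular trajectory. Our substitute for Hirsch's limit set dichotomy is an inclusion principle at infinity. It says that, for two strictly ordered flows, the \emph{upper} limit of the smaller is contained in the \emph{lower} limit of the larger. The proof uses small parabolic dilations to compare the two flows at times which are far apart. We then insert a local minimizer between the two limits, in the spirit of Matano's construction of stable solutions \cite{matano}. In this way regularity theory is needed only for stable equilibria, and never for the flow. For the perimeter we prove the required curvature estimate. For the volume we quote it; in dimensions $3\le N\le6$ it comes from the recent preprints \cite{cffs,frs,lz,oai}, as detailed in Section \ref{quoted}.

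Section 2 collects the definitions and the known results that we use. Section 3 contains the inclusion principle at infinity and its application to a general $F$. Stable equilibria are studied in Section 4, and the main theorems are stated and proved in Section 5.

\section{Definitions and preliminary results}

\subsection{Viscosity solutions}

We write $d_K$ for the distance to $K$, ${\bf d}_K$ for the signed distance to $\partial K$ (negative inside), and $S_\gamma=\{d_S\le\gamma\}$. The mean curvature is $H=-{\rm Tr}\,A$. The class of bounded sets containing $S$ in their interior is denoted by $\cD$. The following assumptions, all taken from \cite{cl}, are in force throughout.
\begin{itemize}
\item[(A1)] $S$ is the closure of a nonempty bounded open set with $C^2$ boundary, and $g\in C^{1,\alpha}(\partial S)$ is positive.
\item[(A2)] $F$ is continuous and nondecreasing in $A$. For each $\lambda>0$, $h_\lambda(\cdot,B(0,R))<0$ on $\partial B(0,R)$ for all large $R$.
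\item[(A3)] $F(\nu,sA)\ge sF(\nu,A)$ for $s\ge1$.
\end{itemize}
Both $F=-1$ and $F={\rm Tr}\,A$ satisfy (A2) and (A3).

We use the solutions of \cite[Definition 2.1]{cl}. A tube is a set $\cK\subset\R^+\times\R^N$ which is bounded on bounded time intervals. Its slices are denoted by $\cK(t)$, and $\widehat\cK$ is the closure of its complement. It is left lower semicontinuous if $d_{\cK(s)}(x)\to0$ as $s\uparrow t$, whenever $t>0$ and $x\in\cK(t)$. A test tube is a tube $\Sigma$, defined locally in time, with slices in $\cD$ and with a $C^2$ boundary whose normal has a nonzero space component.

A tube $\cK$ with slices in $\cD$ is a \emph{subsolution} for $h_\lambda$ if it is left lower semicontinuous and if $V\le h_\lambda(x,\Sigma(t))$ for every test tube $\Sigma\supset\cK$ touching $\cK$ at $(t,x)$, $t>0$, with normal velocity $V$ there. It is a \emph{supersolution} if $\widehat\cK$ is left lower semicontinuous and the reverse inequality holds for test tubes $\Sigma\subset\cK$ touching $\widehat\cK$. A \emph{solution starting from} $K_0$ is a sub- and supersolution with $\overline\cK(0)\subset\overline{K_0}$ and $\widehat\cK(0)\cap{\rm int}\,K_0=\emptyset$.

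A set $K$ is a \emph{stationary} sub- or supersolution if $\R^+\times K$ is a sub- or supersolution. In that case it is enough to test with fixed $C^2$ open sets and $V=0$. A finite union of subsolutions is a subsolution. By the maximum principle, a $C^2$ tube which satisfies one of the inequalities pointwise satisfies it in the viscosity sense.

We shall use the following results of \cite{cl}.
\begin{itemize}
\item[(F1)] \emph{Inclusion} (Theorem 4.1). Let $\lambda_1<\lambda_2$, and let $\cK_1$ be a subsolution for $h_{\lambda_1}$ and $\cK_2$ a supersolution for $h_{\lambda_2}$ on $[0,T)$. If $\overline{\cK_1}(t)\cap\widehat{\cK_2}(t)=\emptyset$ for $t=0$, then this holds for all $t<T$.
\item[(F2)] \emph{Existence} (Proposition 4.2). There are a largest and a smallest solution starting from any $K_0\in\cD$.
\item[(F3)] \emph{Stability} (Proposition 4.4). The Kuratowski upper limit of a locally uniformly bounded sequence of subsolutions is a subsolution. For such a sequence of supersolutions $\cK_n$, the complement of the upper limit of $\widehat{\cK_n}$ is a supersolution. We apply this only to tubes whose slices contain a fixed $S_\gamma$.
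\item[(F4)] \emph{Bounds} (Lemmas 2.3 and 5.3). Given $\lambda>0$, for $\gamma$ small and $R$ large, $S_\gamma$ is a stationary subsolution contained in every stationary supersolution, and $B(0,R)$ contains every stationary subsolution.
\item[(F5)] \emph{Separation} (Lemma 5.6). Given a compact interval $I\subset(0,\infty)$ and $\gamma,R>0$, there is $\kappa>0$ with the following property. If $\lambda_1<\lambda_2$ lie in $I$, $K_1$ is a stationary subsolution for $h_{\lambda_1}$, $K_2$ is a stationary supersolution for $h_{\lambda_2}$ and $S_\gamma\cc K_1\cc K_2\cc B(0,R)$, then $K_1+B(0,\kappa(\lambda_2-\lambda_1))\subset K_2$.
\end{itemize}

The upper and lower limits of a tube are the closed set and the open set
$$
\omega^+(\cK)=\bigcap_{T>0}\overline{\bigcup_{t\ge T}\overline\cK(t)},\qquad
\omega^-(\cK)=\R^N\setminus\bigcap_{T>0}\overline{\bigcup_{t\ge T}\widehat\cK(t)} .
$$
A solution stays between some $S_\gamma$ and some ball, by (F1), (F4) and (A2). Applying (F3) to its time translates, as in the proof of \cite[Corollary 5.8]{cl}, one sees that $\omega^+(\cK)$ is a stationary subsolution and $\omega^-(\cK)$ a stationary supersolution.

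\subsection{Behavior of the velocity under small similarities}

The next lemma is a variant of \cite[Lemmas 2.4 and 5.5]{cl}. The point is that a small dilation can be paid for by an increase of $\lambda$, whatever the shape of $S$.

\begin{Lemma}\label{sim}
Let $\gamma>0$ and $0<\lambda<\mu$. There is $\eta\in(0,1)$ such that, if $Tx=\rho x+v$ with $1-\eta\le\rho\le1$ and $|v|\le\eta$, then every bounded $C^2$ open set $\Sigma\supset S_\gamma$ satisfies
\begin{equation}\label{simineq}
h_\mu(Tx,T\Sigma)\ge\rho^{-1}h_\lambda(x,\Sigma)\qquad\forall x\in\partial\Sigma .
\end{equation}
If $\cK$ is a subsolution for $h_\lambda$ whose slices contain $S_{2\gamma}$, then $t\mapsto T\cK(t/\rho^2)$ is a subsolution for $h_\mu$.
\end{Lemma}

\Proof{Lemma \ref{sim}} We may take $\gamma$ small, and $\eta$ so small that $T\Sigma\supset S_{\gamma/2}$. In $S_{\gamma/2}\setminus S$, both $u_\Sigma$ and $u_{T\Sigma}$ lie between the two harmonic functions equal to $g$ on $\partial S$ and to $0$, respectively $\max g$, on $\partial S_{\gamma/2}$. They therefore attain the value $g>0$ on $\partial S$ with a modulus independent of $\Sigma$ and $T$. If $z\in\partial(S\cup TS)$, then $z$ and $T^{-1}z$ are outside ${\rm int}\,S$, at distance $O(\eta)$ from each other, and one of them is on $\partial S$. So, for $\eta$ small,
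$$
u_{T\Sigma}\ge\sqrt{\lambda/\mu}\;\,u_\Sigma\circ T^{-1}
$$
on $\partial(S\cup TS)$, and hence in $T\Sigma\setminus(S\cup TS)$. Both sides vanish on $\partial(T\Sigma)$, which gives $\mu|Du_{T\Sigma}(Tx)|^2\ge\lambda\rho^{-2}|Du_\Sigma(x)|^2$. Since $F(\nu,A/\rho)\ge F(\nu,A)/\rho$ by (A3), we get (\ref{simineq}). The last assertion follows, because the map $(t,x)\mapsto(\rho^2t,Tx)$ multiplies normal velocities by $\rho^{-1}$.
\QED

\subsection{Regularity results for the two gradient flows}\label{quoted}

Sections 4 and 5 deal with the two cases
$$
{\rm (V)}\quad F=-1,\ \ 2\le N\le6;\qquad\qquad{\rm (P)}\quad F={\rm Tr}\,A,\ \ 2\le N\le7 .
$$
We set $(a,b)=(0,1)$ in case (V) and $(a,b)=(1,0)$ in case (P), so that
$$
h_\lambda=-aH-b+\lambda|Du|^2,\qquad J_\lambda(E)=a\,{\rm per}(E)+b|E|+\lambda\,{\rm cap}(E).
$$
For a measurable $E\in\cD$, ${\rm cap}(E)$ is the minimum of $\int|Dw|^2$ over the $w\in H^1(\R^N\setminus S)$ equal to $g$ on $\partial S$ and to $0$ a.e.\ outside $E$. Smooth means $C^\infty$, and a smooth open set lies locally on one side of its boundary.

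\begin{itemize}
\item[(R1)] If $E$ minimizes $J_\lambda$ with respect to perturbations in a ball disjoint from $S$, then in that ball $E$ coincides a.e.\ with a smooth open set.

In case (V) this is the regularity theorem for the Alt--Caffarelli functional: see \cite{ac,weiss,cjk,js} for $N\le4$, and \cite{oai} for $N=5,6$. In case (P) the potential is Lipschitz continuous \cite{acks}. Thus $E$ almost minimizes the perimeter, its boundary is $C^{1,\alpha}$ for $N\le7$ \cite{tam}, and Schauder estimates for $H=\lambda|Du|^2$ give smoothness.

\item[(R2)] Let $N\le6$. Let $u\ge0$ be a classical solution in $B=B(z,s)$ of $\Delta u=0$ in $\{u>0\}$, $|Du|=1$ on $\partial\{u>0\}$, with $z\in\partial\{u>0\}$. Assume that $\int_{\{u>0\}}|D\zeta|^2+\int_{\partial\{u>0\}}H\zeta^2\ge0$ for all $\zeta\in C_c^\infty(B)$. Then $|D^2u|\le C_N/s$ in $B(z,s/2)\cap\{u>0\}$.

This is proved in \cite{kw} for $N=2$, \cite{cffs} for $N=3$, \cite{frs} for $N=4$ and \cite[Corollary 1.3]{lz} for $N=5,6$.

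\item[(R3)] Let $N\le7$. A connected, smooth, properly embedded, stable minimal hypersurface of $\R^N$ whose area in $B(0,s)$ is $O(s^{N-1})$ is a hyperplane \cite{ss}.

\item[(R4)] Let $\Omega$ be a bounded smooth open set with $H>0$, and let $1/\rho$ be the maximum of the principal curvatures (the eigenvalues of $-A$). Then $\Omega$ has an interior tangent ball of radius $\rho$ at every boundary point \cite{howard}.
\end{itemize}

\section{An inclusion principle at infinity}

In this section $N\ge2$ is arbitrary and only (A1)--(A3) are assumed.

\subsection{Statement. Generic convergence}

\begin{Theorem}[Inclusion at infinity]\label{infinity}
Let $0<\lambda_1<\lambda_2$. Let $\cK_1$ be a subsolution for $h_{\lambda_1}$ and $\cK_2$ a supersolution for $h_{\lambda_2}$. If $\overline{\cK_1}(t_1)\cap\widehat{\cK_2}(t_2)=\emptyset$ for some $t_1,t_2\ge0$, then
$$
\omega^+(\cK_1)\subset\omega^-(\cK_2).
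$$
\end{Theorem}

Note that (F1) only compares $\omega^+$ with $\omega^+$ and $\omega^-$ with $\omega^-$, which says nothing about oscillations in time. We draw the consequences of the theorem before proving it.

\begin{Definition}\label{adm}
A family $(K_\lambda)_{\lambda>0}$ in $\cD$ is admissible if one of the following holds:
\begin{itemize}
\item[(a)] $K_\lambda\cc K_\mu$ whenever $\lambda<\mu$;
\item[(b)] $K_\lambda=K_0$ for all $\lambda$, where $K_0$ is a $C^2$ open set each of whose components meets $S$.
\end{itemize}
\end{Definition}

Given such a family, let $K^+(\lambda)$ be the set $\omega^+$ of the largest solution for $h_\lambda$ starting from $K_\lambda$, and $K^-(\lambda)$ the set $\omega^-$ of the smallest one.

\begin{Lemma}\label{order}
For $0<\lambda<\mu$ we have $K^-(\lambda)\subset K^+(\lambda)\subset K^-(\mu)$.
\end{Lemma}
The proof is given in Section \ref{proofs3}.

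\begin{Theorem}[Generic convergence]\label{general}
Let $(K_\lambda)$ be admissible. For all but countably many $\lambda>0$ there is an open set $\Omega_\lambda={\rm int}\,\overline{\Omega_\lambda}$ with the following properties. The set $\Omega_\lambda$ is a stationary supersolution and its closure is a stationary subsolution for $h_\lambda$. Every solution $\cK$ for $h_\lambda$ starting from $K_\lambda$ satisfies $\cK(t)\to\overline{\Omega_\lambda}$ and $\partial(\cK(t))\to\partial\Omega_\lambda$ in the Hausdorff distance as $t\to+\infty$.
\end{Theorem}

\Proof{Theorem \ref{general}} Let $B$ be an open ball with rational center and radius. By Lemma \ref{order}, there is at most one $\lambda$ such that $B$ meets $K^+(\lambda)$ but not $K^-(\lambda)$. There is also at most one $\lambda$ such that $B$ is contained in $K^+(\lambda)$ but not in $K^-(\lambda)$. Outside the resulting countable set, $\Omega_\lambda:=K^-(\lambda)$ is the interior of $K^+(\lambda)$ and is dense in it.

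For large $t$, the set $\cK(t)$ contains any given compact subset of $\Omega_\lambda$ and lies in any given neighborhood of $\overline{\Omega_\lambda}$. Every ball centered on $\partial\Omega_\lambda$ meets both $\Omega_\lambda$ and the complement of $\overline{\Omega_\lambda}$. Both convergences follow.
\QED

\subsection{Proofs of Theorem \ref{infinity} and Lemma \ref{order}}\label{proofs3}

\Proof{Theorem \ref{infinity}} By (F3) we may assume that $\cK_1$ is closed, and after time shifts that $t_1=t_2=0$. Choose $\gamma$ so small that $S_{2\gamma}\subset\cK_1(0)$ and that $S_{2\gamma}$ is a stationary subsolution for $h_{\lambda_1}$. Replacing $\cK_1$ by its union with $\R^+\times S_{2\gamma}$ and comparing with a large ball, we have
$$
S_{2\gamma}\subset\cK_1(t)\subset B(0,R)\qquad\forall t\ge0 .
$$

\emph{Step 1: comparison at distant times.} Fix $\mu\in(\lambda_1,\lambda_2)$ and let $\eta$ be given by Lemma \ref{sim} for $\lambda_1<\mu$. Decrease $\eta$ so that $\rho\cK_1(0)+v$ does not meet $\widehat{\cK_2}(0)$ when $1-\eta\le\rho\le1$ and $|v|\le\eta$. For all such $\rho$ and $v$, (F1) gives
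$$
\big(\rho\cK_1(t/\rho^2)+v\big)\cap\widehat{\cK_2}(t)=\emptyset\qquad\forall t\ge0 .
$$
The dilation moves the points of $B(0,R)$ by less than $\eta/2$ if $\rho$ is close to $1$. Hence there is $c>0$ such that
\begin{equation}\label{cone}
{\rm dist}\big(\cK_1(s),\widehat{\cK_2}(t)\big)\ge\eta/2\qquad\text{whenever}\quad 0<t\le s\le(1+2c)t .
\end{equation}

\emph{Step 2: a stationary subsolution through a given limit point.} Let $p\in\omega^+(\cK_1)$. Choose $s_n\to+\infty$ and $p_n\in\cK_1(s_n)$ with $p_n\to p$, and put $t_n=s_n/(1+c)$. Passing to a subsequence, we may assume that the $1$-Lipschitz functions $f_n=\min(1,d_{\widehat{\cK_2}(t_n)})$ converge locally uniformly to some $f$.

Let $X\subset\R\times\R^N$ be the Kuratowski upper limit of the sets $\cK_1-(s_n,0)$, and let $K$ be the closure of its projection on $\R^N$. Then $K$ is compact and contains $p$ and $S_{2\gamma}$. By (F3), the tube $t\mapsto X(\tau+t)$ is a subsolution for $h_{\lambda_1}$ for every $\tau\in\R$. Enumerate the rational numbers $\tau$ and take the union of the first $k$ of these tubes. The upper limit of these unions as $k\to\infty$ is $\R^+\times K$. By (F3) again, $K$ is a stationary subsolution for $h_{\lambda_1}$.

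\emph{Step 3: $K$ enters $\cK_2$.} A point $(\tau,y)\in X$ is the limit along a subsequence of points $(\tau_n,y_n)$ with $y_n\in\cK_1(s_n+\tau_n)$. For large $n$ we have $t_n\le s_n+\tau_n\le(1+2c)t_n$, so (\ref{cone}) gives $f(y)\ge\eta/2$. Thus $f\ge\eta/2$ on $K$, and we can fix $n$ such that $f_n\ge\eta/4$ on $K$.

For $|v|\le\eta/8$, the set $K+v$ does not meet $\widehat{\cK_2}(t_n)$. It is a stationary subsolution for $h_\mu$ by Lemma \ref{sim}. By (F1) it does not meet $\widehat{\cK_2}(t)$ for any $t\ge t_n$. The same is then true of $B(p,\eta/8)$, and so $p\in\omega^-(\cK_2)$.
\QED

\Proof{Lemma \ref{order}} The first inclusion is clear. Let $\cK_1$ and $\cK_2$ be solutions for $h_\lambda$ and $h_\mu$ starting from $K_\lambda$ and $K_\mu$. By Theorem \ref{infinity}, it suffices to find $t$ such that $\overline{\cK_1}(t)\cap\widehat{\cK_2}(t)=\emptyset$. In case (a) we take $t=0$.

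In case (b), Hopf's lemma gives $|Du_{K_0}|>0$ on $\partial K_0$. Fix $\lambda<\lambda'<\mu'<\mu$. There are smooth compactly supported vector fields $Z_1,Z_2$, with flows $\Phi^1_t,\Phi^2_t$, such that
$$
h_{\lambda'}(\cdot,K_0)<Z_1\cdot\nu<Z_2\cdot\nu<h_{\mu'}(\cdot,K_0)\qquad\text{on }\partial K_0 .
$$
The velocity is continuous under $C^2$ convergence of sets. So there is $t_0>0$ such that, for all small $\epsilon>0$, the tube $\Phi^1_t(\{{\bf d}_{K_0}<\epsilon\})$ is a supersolution for $h_{\lambda'}$ and $\Phi^2_t(\{{\bf d}_{K_0}<-\epsilon\})$ is a subsolution for $h_{\mu'}$ on $[0,t_0)$. We apply (F1) and let $\epsilon\to0$. This gives $\overline{\cK_1}(t)\subset\Phi^1_t(\overline{K_0})$ and $\widehat{\cK_2}(t)\cap\Phi^2_t(K_0)=\emptyset$. Finally $\Phi^1_t(\overline{K_0})\subset\Phi^2_t(K_0)$ for small $t>0$.
\QED

\section{Stable equilibria}

From now on we are in case (V) or (P). A \emph{smooth equilibrium} for $\lambda$ is a smooth open set $\Omega\in\cD$ with $h_\lambda(\cdot,\Omega)=0$ on $\Gamma=\partial\Omega$. We write $u=u_\Omega$, and $q=|Du|$ on $\Gamma$. Every component of $\Omega\setminus S$ is adjacent to $S$, since otherwise $aH+b$ would vanish on a compact hypersurface. Hence $q>0$.

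For a function $\xi$ on $\Gamma$, let $v_\xi$ be harmonic in $\Omega\setminus S$ with $v_\xi=q\xi$ on $\Gamma$ and $v_\xi=0$ on $\partial S$. This is the derivative of $u$ under the normal displacement $\xi$. On $\Gamma$ we have $u_\nu=-q$ and $u_{\nu\nu}=Hq$. The derivative of $h_\lambda$ is therefore $-L\xi$, where
$$
L\xi=-a(\Delta_\Gamma\xi+|A|^2\xi)+2\lambda q\,\partial_\nu v_\xi+2\lambda Hq^2\xi .
$$
The first variation of $J_\lambda$ is $-\int_\Gamma h_\lambda\xi$, so its second variation at $\Omega$ is
$$
Q(\xi)=\int_\Gamma\xi L\xi=a\int_\Gamma\big(|\nabla_\Gamma\xi|^2-|A|^2\xi^2\big)+2\lambda\int_{\Omega\setminus S}|Dv_\xi|^2+2\lambda\int_\Gamma Hq^2\xi^2 .
$$
We call $\Omega$ \emph{stable} if $Q\ge0$, and \emph{strictly stable} if $Q(\xi)>0$ for all $\xi\ne0$.

\subsection{Interposition of a stable equilibrium}

We minimize $J_\lambda$ between a subsolution and a supersolution, which may be very irregular, and show that the obstacles are not touched. A one-sided obstacle problem is used in a related way in \cite{afs}.

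\begin{Proposition}[Interposition]\label{inter}
Let $0<\lambda_1<\lambda<\lambda_2$. Let $K_1$ be a compact stationary subsolution for $h_{\lambda_1}$ and $K_2\supset K_1$ an open stationary supersolution for $h_{\lambda_2}$. Set $K_1^\epsilon=\{d_{K_1}\le\epsilon\}$ and $K_2^\epsilon=\{d_{\R^N\setminus K_2}>\epsilon\}$. For small $\epsilon>0$, the functional $J_\lambda$ has a minimizer among the sets $K_1^\epsilon\subset E\subset K_2^\epsilon$. Every minimizer coincides a.e.\ with a smooth stable equilibrium $\Omega$ for $\lambda$ such that $K_1^\epsilon\subset\Omega\cc K_2^\epsilon$.
\end{Proposition}

\Proof{Proposition \ref{inter}} Fix $\gamma$ with $S_{2\gamma}\subset K_1$. Take $\epsilon$ so small that $K_1^\epsilon\subset K_2^\epsilon$ and that Lemma \ref{sim} applies to translations of length at most $\epsilon$, for both pairs $\lambda_1<\lambda$ and $\lambda<\lambda_2$. A minimizer exists by the direct method. In case (P) one uses compactness in $BV$; in case (V) one minimizes $\lambda\int|Dw|^2+|K_1^\epsilon\cup\{w\ne0\}|$ over $w$.

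Let $E$ be a minimizer and $u\ge0$ its potential. Let $\Omega$ be the largest open set with $|\Omega\setminus E|=0$, and $G$ the smallest closed set with $|E\setminus G|=0$. Then
$$
{\rm int}\,K_1^\epsilon\subset\Omega\subset K_2^\epsilon,\qquad K_1^\epsilon\subset G\subset\overline{K_2^\epsilon}.
$$
The function $u$ is harmonic in $\Omega\setminus S$. It is subharmonic outside $S$, as the competitors $(u-t\zeta)^+$, $\zeta\ge0$, show.

\emph{Step 1: $\Omega$ is a stationary supersolution for $h_\lambda$.} Let $\Sigma\subset\Omega$ be an open test set and $x\in\partial\Sigma\setminus\Omega$. Enlarging $\Sigma$ inside $S_{2\gamma}$ can only increase $h_\lambda(x,\Sigma)$, so we may assume $\Sigma\supset S_\gamma$. If $x\notin K_2^\epsilon$, there is $v$ with $|v|=\epsilon$ such that $\Sigma+v$ touches $K_2$ from inside at $x+v$. Then $h_\lambda(x,\Sigma)\le h_{\lambda_2}(x+v,\Sigma+v)\le0$.

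Now let $x\in K_2^\epsilon$ and suppose that $h_\lambda(x,\Sigma)>0$. We have $u\ge u_\Sigma$ by the maximum principle. Choose $\theta\ge0$ with $aH+b<\lambda\theta^2$ at $x$, where $\theta<|Du_\Sigma(x)|$ if this gradient is nonzero and $\theta=0$ otherwise. Put
$$
\delta=-{\bf d}_\Sigma,\qquad f(y)=\delta(y)-|y-x|^4+\tau,\qquad\varphi=\theta(f+\beta f^2),\qquad n=-Df/|Df| .
$$
Note that ${\rm div}\,n=H$ at $x$. Take $\beta$ large, then a small ball $B\subset K_2^\epsilon\setminus S$ centered at $x$, then $\tau>0$ small. We obtain
$$
\Delta\varphi\ge0,\qquad a\,{\rm div}\,n+b-\lambda|D\varphi|^2<0,\qquad\beta|f|<1/2\qquad\text{in }B,
$$
and $\theta(\delta+\beta\delta^2)\le u_\Sigma$ in $B\cap\Sigma$. Near $\partial B$ we have $f<\delta$, so that $\{f>0\}\subset\Sigma$ and $\varphi\le u$ there.

The set $Z=(B\cap\{f>0\})\setminus E$ has positive measure, because $f(x)>0$ and $x\notin\Omega$. The function $\psi=(\varphi-u)^+$ has compact support in $B$ and equals $\varphi$ on $Z$. Moreover $w=u+\psi$ is a competitor for ${\rm cap}(E\cup Z)$, and
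$$
\int|Du|^2-|Dw|^2=\int|D\psi|^2+2\int\psi\Delta\varphi\ge\int_Z|D\varphi|^2 .
$$
The unit field $n$ is the outward normal on $\partial\{f>0\}$, so the divergence theorem on $Z$ gives ${\rm per}(E\cup Z)-{\rm per}(E)\le\int_Z{\rm div}\,n$ in case (P). In both cases,
$$
J_\lambda(E\cup Z)-J_\lambda(E)\le\int_Z\big(a\,{\rm div}\,n+b-\lambda|D\varphi|^2\big)<0,
$$
which contradicts minimality.

\emph{Step 2: $G$ is a stationary subsolution for $h_\lambda$.} Let $\Sigma$ be an open test set with $G\subset\overline\Sigma$, and let $x\in G\cap\partial\Sigma$. If $x\in K_1^\epsilon$, there is $v$ with $|v|\le\epsilon$ such that $\Sigma-v$ touches $K_1$ from outside at $x-v$. Then $h_\lambda(x,\Sigma)\ge h_{\lambda_1}(x-v,\Sigma-v)\ge0$.

Let $x\notin K_1^\epsilon$ and suppose that $h_\lambda(x,\Sigma)<0$. This time $u\le u_\Sigma$. Choose $\theta>|Du_\Sigma(x)|$ with $aH+b>\lambda\theta^2$ at $x$, and put
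$$
f(y)=\delta(y)+|y-x|^4-\tau,\qquad\varphi=\theta(f-\beta f^2),\qquad n=-Df/|Df| .
$$
Choose $\beta$, $B$, $\tau$ in the same order as before, with $B\cap K_1^\epsilon=\emptyset$. Then $\Delta\varphi\le0$ and $a\,{\rm div}\,n+b-\lambda|D\varphi|^2>0$ in $B$, and $\varphi$ has the sign of $f$. Near $\partial B$ we have $G\subset\{f>0\}$ and $u\le\varphi^+$.

The set $Z=E\cap B\cap\{f\le0\}$ has positive measure, because $f(x)<0$ and $x\in G$. The function $\psi=(u-\varphi^+)^+$ has compact support in $B$, and $w=u-\psi$ is a competitor for ${\rm cap}(E\setminus Z)$. Considering separately $\{f>0\}$ and $\{f\le0\}$, we find
$$
|Du|^2-|Dw|^2\ge2D\varphi\cdot D\psi-|D\varphi|^2{\bf 1}_Z\qquad\text{a.e.\ in }B .
$$
The first term on the right has a nonnegative integral. In case (P) we also have ${\rm per}(E\setminus Z)-{\rm per}(E)\le-\int_Z{\rm div}\,n$. Hence
$$
J_\lambda(E\setminus Z)-J_\lambda(E)\le-\int_Z\big(a\,{\rm div}\,n+b-\lambda|D\varphi|^2\big)<0,
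$$
again a contradiction.

\emph{Step 3.} Apply (F5) to the pairs $K_1\cc\Omega$ and $G\cc K_2$. The constant $\kappa$ does not depend on $\epsilon$. If $\epsilon<\kappa\min(\lambda-\lambda_1,\lambda_2-\lambda)$, we get $K_1^\epsilon\subset\Omega$ and $G\subset K_2^\epsilon$. The constraints are thus void near every point of $G\setminus\Omega$. By (R1), $\Omega$ is smooth and equals $E$ a.e. It minimizes $J_\lambda$ among its small deformations, so it is a stable equilibrium.
\QED

\subsection{Compactness}

\begin{Proposition}\label{bounds}
Let $I\subset(0,\infty)$ be compact. There are $r>0$ and constants $C_k$ such that every smooth stable equilibrium $\Omega$ for some $\lambda\in I$ satisfies $S_{4r}\subset\Omega\subset B(0,1/r)$, and $d=d_{\R^N\setminus\Omega}$ is smooth in $\{0<d<2r\}$ with $|D^kd|\le C_k$ there.
\end{Proposition}

\Proof{Proposition \ref{bounds}} By (F4) and monotonicity in $\lambda$, we have $S_\gamma\subset\Omega\subset B(0,R)$ with $\gamma,R$ depending only on $I$. Let $\rho$ be the largest radius such that $\Omega$ has an interior tangent ball of radius $\rho$ at each boundary point.

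It is enough to bound $1/\rho$ and $|A|$. Indeed, each point of $\Gamma$ then lies on a $C^{1,1}$ graph of uniform size, under which $\Omega$ contains a layer of uniform thickness. In this layer $u$ is bounded in $C^{1,\alpha}$. Bounds on all derivatives follow from the hodograph transform \cite{kn} in case (V). In case (P) they follow by applying Schauder estimates alternately to $H=\lambda|Du|^2$ and to $u$.

\emph{Case (V).} By Dirichlet's principle, $Q\ge0$ implies the stability inequality of (R2) for $\sqrt\lambda\,u$ in balls disjoint from $S$. So $|D^2u|\le C$ within a fixed distance of $\Gamma$, and $|A|\le C$. Either $1/\rho$ is a principal curvature, or some interior ball of radius $\rho$ touches $\Gamma$ at two points $x\ne y$. In the second case $x-y=\rho(\nu_x-\nu_y)$, while $Du=-\lambda^{-1/2}\nu$ on $\Gamma$. If $\rho$ is small, integrating $D^2u$ along the segment $[x,y]$ gives $\lambda^{-1/2}\le C\rho$. So $\rho$ is bounded below.

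\emph{Case (P), Step 1: gradient and area bounds.} Since $H=\lambda q^2>0$, the distance $d$ is superharmonic in $\Omega$. Therefore $u\le\gamma^{-1}(\max g)\,d$. It follows that $|Du|\le C$ in $\Omega\setminus S_{\gamma/2}$ and $0<H\le C$. The integral $\int_\Gamma q$ equals the flux of $-Du$ through $\partial S_{\gamma/2}$, which is bounded. Hence
$$
(N-1)\,{\rm area}(\Gamma)=\int_\Gamma H\,x\cdot\nu\le C\int_\Gamma q\le C .
$$
The monotonicity formula for hypersurfaces with bounded mean curvature now gives ${\rm area}(\Gamma\cap B(y,s))\le Cs^{N-1}$ for all $y$ and $s$.

\emph{Step 2: a local stability inequality.} We use a test function in the manner of Sternberg and Zumbrun \cite{sz}. Let $\zeta\in C_c^\infty(\R^N\setminus S_{\gamma/2})$. The function $\zeta|Du|$ has the boundary values of $v_\zeta$, and the components of $Du$ are harmonic. So
$$
\int|Dv_\zeta|^2\le\int|D(\zeta Du)|^2=\int|Du|^2|D\zeta|^2+\int_\Gamma\zeta^2u_\nu u_{\nu\nu}
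=\int|Du|^2|D\zeta|^2-\int_\Gamma Hq^2\zeta^2 ,
$$
the volume integrals being over $\Omega\setminus S$. Thus $Q(\zeta)\ge0$ implies
\begin{equation}\label{stab}
\int_\Gamma|A|^2\zeta^2\le\int_\Gamma|\nabla_\Gamma\zeta|^2+C\int_{\R^N}|D\zeta|^2 .
\end{equation}

\emph{Step 3: blow-up.} By (R4), $1/\rho$ is the largest principal curvature. Since $H>0$, this gives $|A|\le C/\rho$. Suppose that $\rho_n\to0$ along a sequence $\Omega_n$, and let $x_n$ be a point where the curvature $1/\rho_n$ is attained. Consider the sets $(\Omega_n-x_n)/\rho_n$, their boundaries $\widetilde\Gamma_n$, and the functions $\tilde u_n=u_n(x_n+\rho_n\,\cdot)/\rho_n$.

These sets have interior unit balls and bounded curvature. On any fixed ball, for large $n$, $|D\tilde u_n|\le C$ and the mean curvature is $\rho_n\lambda_n|D\tilde u_n|^2$. As above, all derivatives of the curvature are locally bounded. By the area bound, a subsequence of $\widetilde\Gamma_n$ converges smoothly, with locally finitely many sheets. The limit sheets are minimal and do not cross, so two of them which touch coincide. The limit is thus a properly embedded minimal hypersurface, with constant multiplicity on each component and area growth $O(s^{N-1})$.

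After rescaling, the last term of (\ref{stab}) carries the factor $\rho_n$. The component through the origin is therefore stable, and it is a hyperplane by (R3). But it has a principal curvature equal to $1$ at the origin, a contradiction.
\QED

Let $\cE$ be the closure of the set of pairs $(\lambda,\Omega)$, with $\Omega$ a smooth stable equilibrium for $\lambda$, under the following convergence of parameters and open sets: $\lambda_n\to\lambda>0$ and $d_{\R^N\setminus\Omega_n}\to d_{\R^N\setminus\Omega}$ uniformly. By Ascoli's theorem, the part of $\cE$ lying over a compact interval of $(0,\infty)$ is compact.

The boundary of an element of $\cE$ may touch itself from the outside, and we describe it as follows. The bounds of Proposition \ref{bounds} pass to the limit, and we may assume $rC_2\le1/2$. Then $\{d=r\}$ is a smooth compact hypersurface, and
$$
\iota(p)=p-rDd(p)
$$
is an immersion of it onto $\partial\Omega$. We now let $\Gamma$ denote this immersed hypersurface. Attaching $\Gamma$ to the end of the collar $\{0<d<r\}$ turns $\Omega\setminus{\rm int}\,S$ into a compact flat manifold $M$ with boundary $\partial S\sqcup\Gamma$. The set $\Omega$ is smooth exactly when $\iota$ is injective.

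The objects $u$, $q$, $h_\lambda$, $L$, $Q$ make sense on $M$, and so does strict stability. By the bounds on $D^kd$, convergence in $\cE$ implies smooth convergence of the hypersurfaces $\{d=r\}$ and of the immersions. Consequently every element of $\cE$ satisfies $h_\lambda=0$ and $Q\ge0$; each component of $M$ meets $\partial S$, so that $q>0$; and the nearby elements of $\cE$ are bounded by normal graphs $\iota+\phi\nu$ with $\phi$ small in $C^{2,\alpha}(\Gamma)$.

\subsection{Local structure and finiteness}

\begin{Proposition}\label{local}
Each $(\lambda_0,\Omega_0)\in\cE$ has a neighborhood $\cN$ in $\cE$ with the following properties.
\begin{itemize}
\item[(i)] If $(\lambda,\Omega)\in\cN$ and $\lambda\ne\lambda_0$, then $\Omega$ is strictly stable.
\item[(ii)] For each $\lambda\ne\lambda_0$, $\cN$ contains at most one pair $(\lambda,\Omega)$ with $\Omega\subset\Omega_0$, and at most one with $\Omega\supset\Omega_0$.
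\item[(iii)] If $\Omega_0$ is strictly stable, then $\cN$ contains no other pair with $\lambda=\lambda_0$. If $\Omega_0$ is also smooth, it lies on a $C^2$ branch of equilibria $\Omega(\mu)$, for $\mu$ near $\lambda_0$, whose normal velocity with respect to $\mu$ is positive.
\end{itemize}
\end{Proposition}

\Proof{Proposition \ref{local}} We use the continuation argument of Crandall and Rabinowitz \cite{cr}. The problem decouples over the components of $M$, and those which do not meet $\Gamma$ play no role. We first work on one component, still denoted by $M$.

\emph{Step 1: the operator $L$.} It is symmetric, elliptic and bounded below, of order $2$ in case (P) and $1$ in case (V). It is Fredholm of index zero from $C^{2,\alpha}(\Gamma)$ to $Y$, where $Y=C^{0,\alpha}(\Gamma)$ in case (P) and $Y=C^{1,\alpha}(\Gamma)$ in case (V). Since $M$ is connected, Hopf's lemma for $v_\xi$ shows that
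\begin{equation}\label{hopf}
\xi\ge0,\quad\xi\not\equiv0,\quad\xi(x)=0\qquad\Longrightarrow\qquad L\xi(x)<0 .
\end{equation}
Dirichlet's principle gives $Q(|\xi|)\le Q(\xi)$. The modulus of a first eigenfunction is therefore a first eigenfunction, and it has no zero by (\ref{hopf}). So the first eigenvalue $\sigma\ge0$ is simple, with an eigenfunction $\xi_1>0$.

If $\sigma>0$, the solution of $L\xi=q^2$ is positive. Otherwise, for some $t\ge0$, the function $\xi+t\xi_1$ would be nonnegative with a zero, while $L(\xi+t\xi_1)>0$; this contradicts (\ref{hopf}).

\emph{Step 2: an analytic curve.} For small $\phi\in C^{2,\alpha}(\Gamma)$, deform the collar of $M$ by a map which is affine in $\phi$ and sends $\Gamma$ to $\iota+\phi\nu$. Let $\Psi(\lambda,\phi)\in Y$ be the velocity $h_\lambda$ of the deformed manifold. The coefficients of the pulled back Laplacian are analytic in $\phi$ and unchanged near $S$. Inversion of operators is analytic, so $\Psi$ is analytic. Its differential at $(\lambda_0,0)$ is
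$$
(\mu,\xi)\mapsto\mu q^2-L\xi .
$$
If $\sigma>0$, this map is onto and its kernel is spanned by $(1,L^{-1}q^2)$. If $\sigma=0$, it is onto because $\int_\Gamma q^2\xi_1>0$, and its kernel is spanned by $(0,\xi_1)$. In both cases the zeros of $\Psi$ near $(\lambda_0,0)$ form an analytic curve $(\lambda(\tau),\phi(\tau))$ with $\phi(0)=0$ and $\phi'(0)>0$.

On a small interval around $0$, the function $\phi(\tau)$ has everywhere the sign of $\tau$. Moreover, by analyticity, either $\lambda(\tau)\equiv\lambda_0$ or $\lambda'(\tau)\ne0$ for all $\tau\ne0$ in this interval.

\emph{Step 3: conclusion.} A pair $(\lambda,\Omega)\in\cE$ close to $(\lambda_0,\Omega_0)$ is described by one parameter $\tau$ for each component of $M$. Suppose $\lambda\ne\lambda_0$. On each component we then have $\tau\ne0$ and $\lambda'(\tau)\ne0$. The kernel of $D\Psi$ is the tangent to the curve, so $D_\phi\Psi$ is injective at that point. Since $h_\lambda$ vanishes identically on the boundary of $\Omega$, tangential displacements do not contribute to $D_\phi\Psi$. Thus $D_\phi\Psi$ is minus the operator $L$ of $\Omega$, composed with multiplication by a positive function. That operator is then injective and nonnegative, which proves (i).

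If $\tau>0$ on some component, then $\Omega$ contains points of $\partial\Omega_0$. If $\tau<0$, then $\Omega_0$ contains points of $\partial\Omega$. So $\Omega\subset\Omega_0$ forces all the parameters to be negative, and $\Omega\supset\Omega_0$ forces them to be positive. As $\lambda(\cdot)$ is injective on each side of $0$, (ii) follows.

Under the assumption of (iii), $\sigma>0$ on every component and we can take $\tau=\lambda-\lambda_0$ for all of them. This proves (iii).
\QED

We call a subset of $(0,\infty)$ \emph{discrete} if it has no accumulation point in $(0,\infty)$. By compactness and (i), the set
$$
\Lambda_0=\{\lambda:\ \text{some }(\lambda,\Omega)\in\cE\text{ is not strictly stable}\}
$$
is discrete. By compactness and (iii), $\cE$ has finitely many elements over each $\lambda\notin\Lambda_0$.

\section{Convergence to local minimizers}

\subsection{Statement of the main theorems}

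A smooth set $\Omega$ is a \emph{strict local minimizer} of $J_\lambda$ if, for some $\epsilon>0$, we have $J_\lambda(E)>J_\lambda(\Omega)$ for every measurable set $E$ with $\{{\bf d}_\Omega<-\epsilon\}\subset E\subset\{{\bf d}_\Omega<\epsilon\}$ and $|E\triangle\Omega|>0$. Such a set also minimizes the capacity locally among sets of the same volume in case (V), and of the same perimeter in case (P). A tube $\cK$ \emph{converges exponentially} to $\Omega$ if, for some $C,c>0$,
$$
\{{\bf d}_\Omega<-Ce^{-ct}\}\subset\cK(t)\subset\{{\bf d}_\Omega<Ce^{-ct}\}\qquad\forall t\ge0 .
$$

\begin{Theorem}[Given initial set]\label{main1}
Assume (A1), and (V) or (P). Let $(K_\lambda)$ be admissible; for instance, let $K_\lambda$ be a fixed $C^2$ open set in $\cD$ whose components meet $S$. There is a discrete set $\Lambda\subset(0,\infty)$ such that, for each $\lambda\notin\Lambda$, all solutions for $h_\lambda$ starting from $K_\lambda$ converge exponentially to the same smooth equilibrium. This equilibrium is strictly stable and is a strict local minimizer of $J_\lambda$.
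\end{Theorem}

\begin{Theorem}[Given multiplier]\label{main2}
Assume (A1), and (V) or (P). There is a countable set $\Lambda^*$, depending only on $S$, $g$ and $F$, such that the following holds for every positive $\lambda\notin\Lambda^*$.
\begin{itemize}
\item[(i)] There are finitely many smooth stable equilibria $\Omega_1,\dots,\Omega_m$. They are strictly stable and are strict local minimizers of $J_\lambda$.
\item[(ii)] Let $(K_s)$ be any family in $\cD$, indexed by an interval, with $K_s\cc K_{s'}$ for $s<s'$. For every $s$, with at most $m-1$ exceptions, all solutions for $h_\lambda$ starting from $K_s$ converge exponentially to the same $\Omega_{i(s)}$.
\end{itemize}
\end{Theorem}

Part (ii) applies to the sets $K_s=\{\phi_0<s\}$ which belong to $\cD$, for any continuous function $\phi_0$.

\begin{Remark}\label{sharp}\rm
1. Exceptions do occur. In case (V) take $N=2$, $S=\{1\le|x|\le2\}$ and $g\equiv1$. Annuli evolve into annuli. The outer radius converges, and the inner radius solves
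$$
r'=1-\frac{\lambda}{(r\log r)^2},\qquad\text{while}\qquad\frac{\partial J_\lambda}{\partial r}=-2\pi r\Big(1-\frac{\lambda}{(r\log r)^2}\Big).
$$
If $r_0<1/e$ and $\lambda=(r_0\log r_0)^2$, the circle of radius $r_0$ does not move, although $J_\lambda$ has a strict local maximum in $r$ there. So $\Lambda$ can be nonempty, and exceptional levels exist for every $\lambda<e^{-2}$. If $\lambda=e^{-2}$, all inner radii in $(1/e,1)$ converge to $1/e$ at the rate $1/t$, and the limit is not a local minimizer. So $\Lambda^*$ can be nonempty.

2. We do not know whether every solution still has a limit in the exceptional cases. We also make no claim about the regularity of $\cK(t)$ at finite times.
\end{Remark}

Both proofs use the following local result, which is proved in Section \ref{last}.

\begin{Lemma}\label{attract}
Let $\Omega$ be a smooth strictly stable equilibrium for $\lambda$. Then $\Omega$ is a strict local minimizer of $J_\lambda$. Every solution $\cK$ for $h_\lambda$ with $\Omega\subset\omega^-(\cK)$ and $\omega^+(\cK)\subset\overline\Omega$ converges exponentially to $\Omega$.
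\end{Lemma}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\Proof{Theorem \ref{main1}} With the notation of Lemma \ref{order}, set
$$
\Omega^-(\lambda)=\bigcup_{\mu<\lambda}K^-(\mu),\qquad G(\lambda)=\bigcap_{\mu>\lambda}K^+(\mu),\qquad\Omega^+(\lambda)={\rm int}\,G(\lambda).
$$
That lemma gives
\begin{equation}\label{chain}
\Omega^-(\lambda)\subset K^-(\lambda)\subset K^+(\lambda)\subset G(\lambda)\subset\Omega^-(\mu)\qquad\text{for }\lambda<\mu .
\end{equation}

\emph{Step 1: $(\lambda,\Omega^\pm(\lambda))\in\cE$ for every $\lambda$.} If $\mu<\mu'$, then $K^+(\mu)$ is a compact stationary subsolution contained in the open stationary supersolution $K^-(\mu')$. By Proposition \ref{inter}, there is a smooth stable equilibrium between them for the parameter $(\mu+\mu')/2$.

Apply this to consecutive terms of a sequence increasing strictly to $\lambda$. We obtain an increasing sequence of smooth stable equilibria with union $\Omega^-(\lambda)$. A sequence decreasing strictly to $\lambda$ gives a decreasing sequence $(U_n)$ of smooth stable equilibria with intersection $G(\lambda)$. The distances to the complements converge uniformly, to those of $\Omega^-(\lambda)$ and $\Omega^+(\lambda)$ respectively. This proves the claim. Every point of $U_n$ lies in the closure of a ball of a fixed radius contained in $U_n$, so we also get $G(\lambda)=\overline{\Omega^+(\lambda)}$.

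\emph{Step 2: $\Omega^+(\lambda)$ is smooth.} Let $d$ and $d_n$ be the distances to the complements of $\Omega^+(\lambda)$ and $U_n$. Suppose that $\iota(p)=\iota(p')=x$, and write $p=x+re$, $p'=x+re'$. The segments $[x,p]$ and $[x,p']$ lie in $G(\lambda)\subset U_n$. For large $n$ we thus have $0<d_n<2r$ on them, including at $x$. Integrating $D^2d_n$ along these segments gives
$$
|Dd_n(x+se)-Dd_n(x+se')|\le2C_2s\qquad\text{for }0<s<r .
$$
As $n\to\infty$ the left-hand side tends to $|e-e'|$. Letting $s\to0$ we find $p=p'$. So $\iota$ is injective.

\emph{Step 3: the set $\Lambda_1=\{\lambda:\Omega^-(\lambda)\ne\Omega^+(\lambda)\}$ is discrete.} Otherwise it contains a strictly monotone sequence $\lambda_k$ with a limit $\lambda_0\in(0,\infty)$. Suppose that the sequence increases. By (\ref{chain}), both $\Omega^-(\lambda_k)$ and $\Omega^+(\lambda_k)$ increase to $\Omega^-(\lambda_0)$. They converge to it in $\cE$ and are contained in it. By Proposition \ref{local}(ii) they coincide for large $k$, a contradiction. If the sequence decreases, both sets decrease to $G(\lambda_0)$. They converge to $\Omega^+(\lambda_0)$ in $\cE$ and contain it, and we reach the same contradiction.

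\emph{Step 4.} Let $\Lambda=\Lambda_0\cup\Lambda_1$ and $\lambda\notin\Lambda$. Then $\Omega=\Omega^-(\lambda)=\Omega^+(\lambda)$ is a smooth strictly stable equilibrium. By (\ref{chain}), every solution starting from $K_\lambda$ satisfies $\Omega\subset\omega^-(\cK)\subset\omega^+(\cK)\subset\overline\Omega$. Lemma \ref{attract} completes the proof.
\QED

\Proof{Theorem \ref{main2}} Let $P\in\cD$ be a finite union of open balls with rational centers and radii, and let $k\ge1$ be an integer. The family
$$
P_\mu=P+B\Big(0,\frac{\mu}{k(1+\mu)}\Big),\qquad\mu>0,
$$
is admissible. Let $\Lambda^*$ be the union of the sets $\Lambda_0\cup\Lambda_1$ associated with these countably many families, and fix $\lambda\notin\Lambda^*$. Assertion (i) follows from $\lambda\notin\Lambda_0$ and Lemma \ref{attract}.

We claim that, for any $K\cc K'$ in $\cD$, there is an index $i$ such that
\begin{equation}\label{between}
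\omega^+(\cK)\subset\overline{\Omega_i}\qquad\text{and}\qquad\Omega_i\subset\omega^-(\cK')
\end{equation}
for all solutions $\cK$, $\cK'$ for $h_\lambda$ starting from $K$, $K'$. Indeed, choose $P$ and $k$ so that $K\cc P_\mu\cc K'$ for all $\mu$, and use the notation of the previous proof for this family. Theorem \ref{infinity} gives $\omega^+(\cK)\subset K^-(\mu)$ for $\mu>\lambda$, and $K^+(\mu)\subset\omega^-(\cK')$ for $\mu<\lambda$. Hence $\omega^+(\cK)\subset\overline{\Omega^+(\lambda)}$ and $\Omega^-(\lambda)\subset\omega^-(\cK')$. Since $\lambda\notin\Lambda^*$, the set $\Omega^-(\lambda)=\Omega^+(\lambda)$ is one of the $\Omega_i$. The claim is proved.

Now let $s_1<\dots<s_\ell$ be values for which the conclusion of (ii) fails. Consider the chain
$$
S_\gamma\cc K_{s_1}\cc\dots\cc K_{s_\ell}\cc B(0,R),
$$
with $\gamma$ small and $R$ large. Let $O_0,\dots,O_\ell$ be the equilibria given by (\ref{between}) for its consecutive pairs. Every solution starting from $K_{s_j}$ satisfies
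$$
O_{j-1}\subset\omega^-(\cK)\subset\omega^+(\cK)\subset\overline{O_j}.
$$
Thus $O_{j-1}\subset O_j$. The inclusion is strict, since otherwise Lemma \ref{attract} would give the conclusion for $s_j$. The $O_j$ are therefore distinct, and $\ell+1\le m$.
\QED

\subsection{Proof of Lemma \ref{attract}}\label{last}

Let $\cN$ and $\Omega(\mu)$ be given by Proposition \ref{local}(iii). Choose $\delta>0$ so small that every smooth stable equilibrium for $\lambda$ lying between $\Omega(\lambda-\delta)$ and $\Omega(\lambda+\delta)$ gives an element of $\cN$, and hence equals $\Omega$. Apply Proposition \ref{inter} with $K_1=\overline{\Omega(\lambda-\delta)}$ and $K_2=\Omega(\lambda+\delta)$. It shows that, up to null sets, $\Omega$ is the only minimizer of $J_\lambda$ between $K_1^\epsilon$ and $K_2^\epsilon$, and that $K_1^\epsilon\subset\Omega\cc K_2^\epsilon$. So $\Omega$ is a strict local minimizer.

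For $|\mu-\lambda|\le\delta$, let $w$ be the normal velocity of the branch with respect to $\mu$. If $\delta$ is small, there are constants $c_0,C_0>0$ such that, on $\partial\Omega(\mu)$,
$$
0<w\le C_0,\qquad q^2\ge c_0,\qquad h_{\lambda'}(\cdot,\Omega(\mu))=(\lambda'-\mu)q^2\quad\text{for all }\lambda' .
$$
Let $c=c_0/(2C_0)$ and $\mu(t)=\lambda+\delta e^{-ct}$. Given $T>0$, put $\lambda'=\lambda+\delta e^{-cT}/2$. On $[0,T)$ the tube $\Omega(\mu(t))$ has the normal velocity
$$
V=-c(\mu-\lambda)w\ge-\tfrac12(\mu-\lambda)q^2\ge(\lambda'-\mu)q^2 .
$$
It is therefore a supersolution for $h_{\lambda'}$ on $[0,T)$, and $\lambda'>\lambda$. In the same way, $\Omega(\lambda-\delta e^{-ct})$ is a subsolution on $[0,T)$ for the parameter $\lambda-\delta e^{-cT}/2$.

By the assumption on $\omega^\pm(\cK)$, there is $t_0$ such that $\widehat\cK(t_0)$ does not meet $\overline{\Omega(\lambda-\delta)}$ and $\overline\cK(t_0)\subset\Omega(\lambda+\delta)$. Since $T$ is arbitrary, (F1) gives
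$$
\Omega(\lambda-\delta e^{-ct})\subset\cK(t_0+t)\subset\Omega(\lambda+\delta e^{-ct})\qquad\forall t\ge0 .
$$
The boundaries of these two barriers are within $C_0\delta e^{-ct}$ of $\partial\Omega$, which proves exponential convergence.
\QED

\end{document}
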